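\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\begin{document}

\title[Asymptotic Poincar\'e Maps: a short proof]{A short proof of the convergence of Poincar\'e Maps along the edges of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For flows on a simple polytope that preserve its faces, Alishah, Duarte and Peixe showed that the rescaled Poincar\'e maps along the vertex-edge heteroclinic network converge, with all derivatives, to a piecewise linear map. We give a short self-contained proof of this theorem, degenerate saddles included. In coordinates built from the limit flow, the whole passage near a vertex becomes the time-one map of a differential equation whose right-hand side tends to zero in the mean. No hitting time has to be estimated.
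\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

When a flow on a polytope preserves every face, the vertices are equilibria, and an edge with no further equilibria is a heteroclinic connection. H.~N.~Alishah, P.~Duarte and T.~Peixe~\cite{ADP} proved that the dynamics near the resulting network is asymptotically piecewise linear. The aim of this paper is to give a simpler proof of their theorem.

The motivating examples come from Evolutionary Game Theory, where the replicator equation~\cite{TJ} defines such a flow on a simplex. Linear models for return maps have long been used there to study the stability of boundary cycles, see~\cite[Chapter 17]{HS}. The construction of~\cite{ADP}, announced in~\cite{Du}, covers whole networks, allows zero eigenvalues, and controls derivatives of every order. The control of derivatives is what carries horseshoes from the model to the flow. The theorem was later applied to Hamiltonian polymatrix replicators in~\cite{ADP2}, and Peixe and Rodrigues~\cite{PR} used a $C^1$ version to study cycles on the cube. We know of no proof of the full statement other than the original one. General techniques for the passage near a saddle, such as Shil'nikov variables, are surveyed in~\cite{HoSa}; they will not be needed here.

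Let us describe the result. Near a vertex $v$ take affine coordinates $x\in[0,1]^d$ in which the facets through $v$ are $\{x_j=0\}$. In the generic case the vector field reads $\dot x_j=x_jH_j(x)$, and the rescaling $\Psi_\epsilon$ is given by $y_j=-\epsilon^2\log x_j$. Up to a constant time change, the equations become $\dot y=-H(x)$. As $\epsilon\to0$ they tend, inside the positive orthant, to the constant field $\chi^v=-H(0)$. These constant fields define a piecewise linear return map $\pi_S$, associated with a set $S$ of edges. If $P_S$ is the corresponding Poincar\'e map of the flow, the theorem says that
\[
\lim_{\epsilon\to0^+}\Psi_\epsilon\circ P_S\circ\Psi_\epsilon^{-1}=\pi_S
\]
with all derivatives, on compact subsets of the domain of $\pi_S$. The precise statement is Theorem~\ref{main}.

The difficulty is at the vertices. An orbit enters the orthant through a wall $\{y_1=0\}$ and leaves through a wall $\{y_2=0\}$. Along the walls the rescaled field need not converge to $\chi^v$, and its derivatives blow up. In~\cite[Lemma 6.5]{ADP} the passage is therefore cut into three pieces by auxiliary sections at distance $\epsilon^r$ from the walls. The exponent $r$ is chosen in~\cite[Lemmas 4.5 and 4.7]{ADP} according to the degeneracy of the saddle and the number of derivatives. The two outer pieces require bounds on the derivatives of the flow and of a hitting time, over time intervals whose length tends to infinity.

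We treat the passage in one piece. Let $L$ be the linear map from the first wall to the second along $\chi^v$, and write
\begin{equation}\label{idea}
y=(1-s)\,p+s\,Lp,\qquad 0\le s\le1,
\end{equation}
with $p$ in the first wall. Take $s$ as the independent variable and $p$ as the unknown. Entry and exit now occur at $s=0$ and $s=1$ for every orbit, so there is no hitting time. Moreover, only derivatives in $p$ matter, and these are tangent to both walls. They act on $e^{-u}$, $u=y_j/\epsilon^2$, like $u\,d/du$, and hence stay bounded. It follows that $dp/ds$ and its derivatives in $p$ are bounded and tend to zero for $0<s<1$. Dominated convergence then finishes the proof.

The setting, the rescaling and the splitting into local and global maps are those of~\cite{ADP}, and our treatment of the edges is a variant of the flow box argument given there. Variation of constants and induction through the variational equation are classical, see~\cite[Chapters IV and V]{Ha}. Our contribution is the use of the coordinates~\eqref{idea}, which are a blow-up of the corner $y_1=y_2=0$, together with Lemma~\ref{scale}. We rely only on existence, uniqueness and smooth dependence on initial conditions for ordinary differential equations.

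Section~\ref{polytopes} fixes the notation for polytopes and vector fields. Section~\ref{rescaling} recalls the rescaling and proves two elementary lemmas. Section~\ref{skeleton} recalls the limit map, and Section~\ref{asymptotics} proves the theorem. Section~\ref{examples} contains two illustrative examples.

\section{Vector Fields on Polytopes}
\label{polytopes}

In this section we recall the setting of~\cite{ADP}.

Let $\Gamma^d$ be a simple polytope of dimension $d\ge2$ and let $F$ be its set of facets. Write $F_v$ for the $d$ facets containing a vertex $v$, and $F_\gamma$ for the $d-1$ facets containing an edge $\gamma$. For each $\sigma\in F$ fix an affine function $f_\sigma$ that vanishes on $\sigma$ and is positive on $\Gamma^d\setminus\sigma$. For a vertex $v$, and an edge $\gamma$ with endpoints $v,v'$, put
\begin{align*}
N_v&:=\{q\in\Gamma^d: f_\sigma(q)\le1\text{ for }\sigma\in F_v\},\\
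N_\gamma&:=\{q\in\Gamma^d\setminus(N_v\cup N_{v'}): f_\sigma(q)\le1\text{ for }\sigma\in F_\gamma\}.
\end{align*}
As in~\cite{ADP}, the $f_\sigma$ are scaled so that these sets are pairwise disjoint, each meets only the facets containing its vertex or edge, and the coordinates $x_\sigma=f_\sigma$ identify $N_v$ with the cube $[0,1]^{F_v}$.

For $x\in[0,1]^{F_\gamma}$, the line $\{f_\sigma=x_\sigma:\sigma\in F_\gamma\}$ meets $\overline{N_\gamma}$ in a segment joining $N_v$ to $N_{v'}$, whose endpoints are affine in $x$. Parametrizing this segment affinely by $s\in[0,1]$ gives smooth coordinates $(s,x)$ on $\overline{N_\gamma}$.

Let $X$ be an analytic vector field on $\Gamma^d$ tangent to all faces. Since $df_\sigma(X)$ vanishes on $\sigma$, we can write
\begin{equation}\label{order}
df_\sigma(X)=f_\sigma^{\nu_\sigma}H_\sigma\qquad(\sigma\in F),
\end{equation}
where $H_\sigma$ is analytic and the \emph{order} $\nu_\sigma\ge1$ is the largest possible integer. If $df_\sigma(X)\equiv0$ we take $H_\sigma=0$ and any integer $\nu_\sigma\geq1$. The \emph{skeleton character} at $v$ is the vector $\chi^v\in\Rr^F$ with $\chi^v_\sigma:=-H_\sigma(v)$ for $\sigma\in F_v$ and $\chi^v_\sigma:=0$ otherwise.

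\begin{defn}
Let $\gamma$ be an edge with endpoints $v,v'$, and write $F_v=F_\gamma\cup\{\sigma\}$ and $F_{v'}=F_\gamma\cup\{\sigma'\}$. We call $\gamma$ a \emph{flowing edge} from $v$ to $v'$ if $\chi^v_\sigma<0<\chi^{v'}_{\sigma'}$.
\end{defn}

We assume throughout that
\begin{equation}\label{R}
X\text{ has no zero in the interior of a flowing edge.}\tag{R}
\end{equation}
This is one of the conditions defining a \emph{regular} vector field in~\cite[Definition 5.3]{ADP}. The others concern the remaining edges and will not be used. By~\eqref{R}, $X$ points from $v$ to $v'$ all along the interior of a flowing edge. Hence, in the notation of the definition,
\begin{equation}\label{signs}
H_\sigma>0\ \text{ on }\gamma\cap N_v,\qquad H_{\sigma'}<0\ \text{ on }\gamma\cap N_{v'}.
\end{equation}

\section{Rescaling Coordinates}
\label{rescaling}

In this section we recall the maps $\Psi_\epsilon$ and the notion of convergence, and prove the two estimates that we need.

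For $n\ge1$ let $h_n(x):=\int_x^1t^{-n}\,dt$. This is a diffeomorphism from $(0,1]$ onto $[0,\infty)$, with inverse
\begin{equation}\label{gn}
g_1(u)=e^{-u},\qquad g_n(u)=\bigl(1+(n-1)u\bigr)^{-1/(n-1)}\quad(n\ge2).
\end{equation}

\begin{defn}
For a vertex or an edge $\rho$, consider the sector
\[
\Pi_\rho:=\{y\in[0,\infty)^F: y_\sigma=0\text{ for }\sigma\notin F_\rho\}.
\]
The \emph{rescaling} $\Psi_\epsilon$ sends $q\in N_\rho\setminus\partial\Gamma^d$ to the point $y\in\Pi_\rho$ with $y_\sigma=\epsilon^2h_{\nu_\sigma}(f_\sigma(q))$ for $\sigma\in F_\rho$.
\end{defn}

Interiors of sectors are taken in their linear spans. The restriction $\Psi_{v,\epsilon}:N_v\setminus\partial\Gamma^d\to\Pi_v$ is a diffeomorphism. By~\eqref{order}, along the orbits of $X$ in $\overline{N_\rho}\setminus\partial\Gamma^d$ we have
\begin{equation}\label{ydot}
\dot y_\sigma=-\epsilon^2H_\sigma,\qquad x_\sigma=g_{\nu_\sigma}(y_\sigma/\epsilon^2)\qquad(\sigma\in F_\rho).
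\end{equation}

We write $\norm{\Phi}_{k,K}:=\max_{0\le i\le k}\sup_K\norm{D^i\Phi}$. In the rest of this section $U$ is an open subset of a Euclidean space $E$.

\begin{defn}\label{conv}
Maps $\Phi_\epsilon$, with varying domains, \emph{converge in the $C^k$ topology} to a map $\Phi$ with domain $U$ if every compact $K\subset U$ lies in the domain of $\Phi_\epsilon$ for small $\epsilon$, and $\norm{\Phi_\epsilon-\Phi}_{k,K}\to0$ as $\epsilon\to0^+$. They converge \emph{in the $C^\infty$ topology} if this holds for every $k$.
\end{defn}

\begin{remark}\label{compose}
Suppose that $\Phi_\epsilon\to L$ and $\tilde\Phi_\epsilon\to\tilde L$ in this sense, where $L,\tilde L$ are linear maps restricted to open sets $U,\tilde U$. Then $\tilde\Phi_\epsilon\circ\Phi_\epsilon\to\tilde LL$ on $U\cap L^{-1}\tilde U$. Indeed, for a compact subset $K$ of this set and small $\epsilon$, the sets $\Phi_\epsilon(K)$ lie in a fixed compact subset of $\tilde U$, and the chain rule applies to
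\[
\tilde\Phi_\epsilon\circ\Phi_\epsilon-\tilde LL=(\tilde\Phi_\epsilon-\tilde L)\circ\Phi_\epsilon+\tilde L\circ(\Phi_\epsilon-L).
\]
\end{remark}

\begin{lemma}\label{scale}
Let $\alpha,\beta$ be linear forms on $E$, not both zero, each of which is either zero or positive on $U$. Put
\[
\ell_s:=(1-s)\alpha+s\beta,\qquad x_\epsilon(s,p):=g_n\bigl(\ell_s(p)/\epsilon^2\bigr).
\]
For every compact $K\subset U$ and every $k$, the norm $\norm{x_\epsilon(s,\cdot)}_{k,K}$ is bounded uniformly in $s\in[0,1]$ and $\epsilon>0$. For each $s\in(0,1)$ it tends to $0$ as $\epsilon\to0^+$.
\end{lemma}

\begin{proof}
Choose $C$ with $\norm{\alpha}\le C\alpha(p)$ and $\norm{\beta}\le C\beta(p)$ for $p\in K$. Then $\norm{\ell_s}\le C\ell_s(p)$ for all $s\in[0,1]$. With $u=\ell_s(p)/\epsilon^2$ we get
\begin{equation}\label{euler}
\norm{D_p^ix_\epsilon(s,p)}=\bigl(\norm{\ell_s}/\epsilon^2\bigr)^i\,|g_n^{(i)}(u)|\le C^i\,u^i\,|g_n^{(i)}(u)|.
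\end{equation}
By~\eqref{gn}, the function $u^ig_n^{(i)}(u)$ is bounded on $[0,\infty)$ and tends to $0$ at infinity. For fixed $s\in(0,1)$ we have $u\to\infty$ uniformly on $K$.
\end{proof}

Let $G_\epsilon$ be smooth $E$-valued maps defined on relatively open subsets of $[0,1]\times U$. We call the family $G_\epsilon$ \emph{small} if, for every compact $K\subset U$, the domain of $G_\epsilon$ contains $[0,1]\times K$ for small $\epsilon$, and
\begin{equation}\label{small}
\lim_{\epsilon\to0^+}\int_0^1\norm{G_\epsilon(s,\cdot)}_{k,K}\,ds=0\qquad\text{for every }k.
\end{equation}

\begin{lemma}\label{ode}
If $G_\epsilon$ is small, the time-one map $\phi_\epsilon:p(0)\mapsto p(1)$ of the equation $dp/ds=G_\epsilon(s,p)$ converges to $\id_U$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
We prove $C^k$ convergence for all small families, by induction on $k$. Let $K'\subset U$ be a compact neighborhood of $K$. While a solution starting in $K$ stays in $K'$, it moves by at most $\int_0^1\norm{G_\epsilon(s,\cdot)}_{0,K'}\,ds$, which tends to $0$. So for small $\epsilon$ it never reaches $\partial K'$ and exists up to $s=1$, and $\phi_\epsilon\to\id$ uniformly on $K$. This is the case $k=0$.

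The right-hand side of the variational system
\[
dp/ds=G_\epsilon(s,p),\qquad dJ/ds=D_pG_\epsilon(s,p)\,J
\]
is a small family on $U\times\operatorname{End}(E)$. Its time-one map sends $(p,I)$ to $(\phi_\epsilon(p),D\phi_\epsilon(p))$. Thus $C^k$ convergence for this system gives $C^{k+1}$ convergence of $\phi_\epsilon$.
\end{proof}

\section{Skeleton Flow Maps}
\label{skeleton}

In this section we recall the limit map. It is a return map of the \emph{skeleton vector field}, which equals $\chi^v$ on each sector $\Pi_v$.

Let $\gamma$ be a flowing edge ending at $v$, and $\gamma'$ a flowing edge starting at $v$. Number the facets in $F_v$ so that, in the cube $N_v$, the edge $\gamma$ is the $x_1$-axis and $\gamma'$ is the $x_2$-axis. Then $\Pi_\gamma$ and $\Pi_{\gamma'}$ are the walls $\{y_1=0\}$ and $\{y_2=0\}$ of $\Pi_v=[0,\infty)^d$, and $\chi^v_1>0>\chi^v_2$. The constant field $\chi^v$ carries the first wall to the second by the linear map
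\begin{equation}\label{L}
L_{\gamma,\gamma'}(p):=p+T(p)\,\chi^v,\qquad T(p):=-p_2/\chi^v_2,
\end{equation}
which we consider on the open cone
\[
\Pi_{\gamma,\gamma'}:=\{p\in\inter\Pi_\gamma: L_{\gamma,\gamma'}(p)\in\inter\Pi_{\gamma'}\}.
\]

A \emph{heteroclinic path} is a sequence $\xi=(\gamma_0,\dots,\gamma_m)$, $m\geq1$, of flowing edges, each starting where the previous one ends. It is a \emph{cycle} if $\gamma_m=\gamma_0$. We put
\[
\pi_\xi:=L_{\gamma_{m-1},\gamma_m}\circ\dots\circ L_{\gamma_0,\gamma_1}
\]
and denote the domain of this composition by $\Pi_\xi$. It is an open cone in $\inter\Pi_{\gamma_0}$.

\begin{defn}
A non-empty set $S$ of flowing edges is \emph{structural} if it meets every cycle. An \emph{$S$-branch} is a heteroclinic path whose first and last edges lie in $S$ and whose other edges do not. The \emph{skeleton flow map} $\pi_S$ is defined on the union $D_S$ of the cones $\Pi_\xi$ of all $S$-branches, and equals $\pi_\xi$ on $\Pi_\xi$.
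\end{defn}

These cones are pairwise disjoint. Indeed, two distinct branches with the same first edge separate at some vertex $v$, and a ray leaves $\Pi_v$ through the interior of at most one wall.

\section{Asymptotic Poincar\'e Maps}
\label{asymptotics}

In this section we treat the global maps, then the local maps, and deduce the theorem.

A flowing edge $\gamma$ from $v$ to $v'$ carries the cross sections
\[
\Sigma_\gamma^-:=\Psi_{v,\epsilon}^{-1}(\inter\Pi_\gamma),\qquad\Sigma_\gamma^+:=\Psi_{v',\epsilon}^{-1}(\inter\Pi_\gamma).
\]
They do not depend on $\epsilon$, being the open faces $s=0$ and $s=1$ of $\overline{N_\gamma}$.

\begin{defn}\label{poincare}
The \emph{global Poincar\'e map} $P_\gamma$ sends a point of $\Sigma^-_\gamma$ to the first point of its forward orbit in $\Sigma^+_\gamma$. It is defined when the orbit gets there within $\overline{N_\gamma}$ and crosses transversally. For consecutive flowing edges $\gamma,\gamma'$ at a vertex $v$, the \emph{local Poincar\'e map} $P_{\gamma,\gamma'}$ from $\Sigma^+_\gamma$ to $\Sigma^-_{\gamma'}$ is defined in the same way, with $N_v$ in place of $\overline{N_\gamma}$.
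\end{defn}

The confinement to $\overline{N_\gamma}$ or $N_v$ is not spelled out in~\cite{ADP}. Omitting it only enlarges the domains, so the next two lemmas hold under either reading.

\begin{lemma}\label{edge}
For a flowing edge $\gamma$ from $v$ to $v'$,
\[
\lim_{\epsilon\to0^+}\Psi_{v',\epsilon}\circ P_\gamma\circ\Psi_{v,\epsilon}^{-1}=\id\quad\text{on }\inter\Pi_\gamma
\]
in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
In the coordinates $(s,x)$ of $\overline{N_\gamma}$ write $\dot s=b(s,x)$. By~\eqref{R}, $b(s,0)>0$ for $s\in[0,1]$. For $p\in\inter\Pi_\gamma$ put $x_\epsilon(p):=(g_{\nu_\sigma}(p_\sigma/\epsilon^2))_{\sigma\in F_\gamma}$. By Lemma~\ref{scale} with $\alpha=\beta=p_\sigma$, we have $x_\epsilon\to0$ in the $C^\infty$ topology. So, for compact $K\subset\inter\Pi_\gamma$ and small $\epsilon$, the function $b(s,x_\epsilon(p))$ has a fixed positive lower bound on $[0,1]\times K$. Where $b>0$, by~\eqref{ydot}, the rescaled orbits are the graphs of the solutions of
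\[
\frac{dp_\sigma}{ds}=-\epsilon^2\,\frac{H_\sigma}{b}\bigl(s,x_\epsilon(p)\bigr)\qquad(\sigma\in F_\gamma).
\]
The right-hand side is $O(\epsilon^2)$ in each norm $\norm{\cdot}_{k,K}$, uniformly in $s$. The time-one map is the rescaled $P_\gamma$, and Lemma~\ref{ode} applies.
\end{proof}

\begin{lemma}\label{vertex}
For consecutive flowing edges $\gamma,\gamma'$ at a vertex $v$,
\[
\lim_{\epsilon\to0^+}\Psi_{v,\epsilon}\circ P_{\gamma,\gamma'}\circ\Psi_{v,\epsilon}^{-1}=L_{\gamma,\gamma'}\quad\text{on }\Pi_{\gamma,\gamma'}
\]
in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Number the facets as in Section~\ref{skeleton}, and write $L=L_{\gamma,\gamma'}$, $U=\Pi_{\gamma,\gamma'}$, $H=(H_1,\dots,H_d)$ and $\chi=\chi^v=-H(0)$. For $(s,p)\in[0,1]\times U$ put
\begin{align*}
y(s,p)&:=(1-s)\,p+s\,Lp=p+s\,T(p)\,\chi,\\
x_\epsilon(s,p)&:=\Psi_{v,\epsilon}^{-1}\bigl(y(s,p)\bigr)\in N_v=[0,1]^d.
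\end{align*}
By the definition of $U$,
\begin{equation}\label{positive}
y_j(s,p)>0\quad\text{unless }(j,s)=(1,0)\text{ or }(j,s)=(2,1).
\end{equation}

\emph{The equation for $p$.} Let $a_j(x):=H_j(x)/H_j(0)$ for $j=1,2$, and
\[
B(s,x):=(1-s)\,a_1(x)+s\,a_2(x),\qquad W(s,x):=-\frac{H(x)+a_1(x)\,\chi}{B(s,x)},
\]
where $W$ is defined on $\{B>0\}$. Since $H_j=-a_j\chi_j$ for $j=1,2$, we have
\[
W(s,0)=0,\qquad W_1=0,\qquad T(W)=\frac{a_1-a_2}{B}.
\]
As $W_1=0$, the formula
\begin{equation}\label{peq}
\frac{dp}{ds}=G_\epsilon(s,p):=T(p)\,W\bigl(s,x_\epsilon(s,p)\bigr)
\end{equation}
defines a differential equation in $U$. Because $1+s\,T(W)=a_1/B$, any solution $p(s)$ satisfies
\[
\frac{d}{ds}\,y(s,p(s))=T(p)\Bigl(W+\bigl(1+s\,T(W)\bigr)\chi\Bigr)=-\frac{T(p)}{B}\,H(x_\epsilon).
\]
This is a positive multiple of the vector field~\eqref{ydot}. A solution defined on $[0,1]$ therefore gives a rescaled forward orbit of $X$ from $p(0)$ to $Lp(1)\in\inter\Pi_{\gamma'}$. By~\eqref{positive} this orbit lies in $\inter\Pi_v$ for $0<s<1$. It arrives transversally, because $a_2=B>0$ at $s=1$. Hence, wherever the time-one map $\phi_\epsilon$ of~\eqref{peq} is defined,
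\[
\Psi_{v,\epsilon}\circ P_{\gamma,\gamma'}\circ\Psi_{v,\epsilon}^{-1}=L\circ\phi_\epsilon .
\]
By Lemma~\ref{ode}, it remains to check that $G_\epsilon$ is small.

\emph{Smallness.} On the three pieces of the compact set
\[
Z:=\bigl(\{0\}\times(\gamma\cap N_v)\bigr)\cup\bigl([0,1]\times\{v\}\bigr)\cup\bigl(\{1\}\times(\gamma'\cap N_v)\bigr)
\]
the function $B$ equals $a_1$, $1$ and $a_2$ respectively, so it is positive by~\eqref{signs}. Fix a compact neighborhood $Q$ of $Z$ in $[0,1]\times N_v$ on which $B>0$.

Let $K\subset U$ be compact. If $\epsilon_i\to0$ and $(s^i,p^i)\to(s,p)$ in $[0,1]\times K$, then the $j$-th coordinate of $x_{\epsilon_i}(s^i,p^i)$ tends to $0$ whenever $y_j(s,p)>0$. By~\eqref{positive}, the points $(s^i,x_{\epsilon_i}(s^i,p^i))$ accumulate only on $Z$. By compactness, for small $\epsilon$ we have $(s,x_\epsilon(s,p))\in Q$ on all of $[0,1]\times K$. In particular $G_\epsilon$ is defined there.

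Lemma~\ref{scale} applies to the $j$-th coordinate of $x_\epsilon$, with $\alpha(p)=p_j$ and $\beta(p)=(Lp)_j$. So $\norm{x_\epsilon(s,\cdot)}_{k,K}$ is uniformly bounded and tends to $0$ for $0<s<1$. On $Q$ the derivatives of $W$ are bounded and $|W(s,x)|=O(|x|)$. The chain rule thus gives
\begin{equation}\label{Gbound}
\norm{G_\epsilon(s,\cdot)}_{k,K}\le C\,\norm{x_\epsilon(s,\cdot)}_{k,K},
\end{equation}
with $C$ independent of $s$ and $\epsilon$. Now~\eqref{small} follows by dominated convergence.
\end{proof}

\begin{defn}
The Poincar\'e map along a path $\xi=(\gamma_0,\dots,\gamma_m)$ is
\[
P_\xi:=(P_{\gamma_m}\circ P_{\gamma_{m-1},\gamma_m})\circ\dots\circ(P_{\gamma_1}\circ P_{\gamma_0,\gamma_1}).
\]
For a structural set $S$, the \emph{$S$-Poincar\'e map} $P_S$ is the partially defined self-map of $\Sigma_S:=\bigcup_{\gamma\in S}\Sigma^+_\gamma$ that equals $P_\xi$ on the domain of $P_\xi$, for each $S$-branch $\xi$.
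\end{defn}

Distinct branches have disjoint domains, since the first exit of an orbit from $N_v$ lies in at most one section. Below, $\Psi_\epsilon^{-1}$ denotes the inverse of the restriction of $\Psi_\epsilon$ to $\Sigma_S$.

\begin{theorem}[{Alishah, Duarte and Peixe~\cite[Theorem 6.9]{ADP}}]\label{main}
Let $X$ be an analytic vector field on $\Gamma^d$, tangent to all faces, which is regular or merely satisfies~\eqref{R}. Let $S$ be a structural set. Then
\[
\lim_{\epsilon\to0^+}\Psi_\epsilon\circ P_S\circ\Psi_\epsilon^{-1}=\pi_S\quad\text{on }D_S
\]
in the $C^\infty$ topology of Definition~\ref{conv}.
\end{theorem}

\begin{proof}
For each branch $\xi$, the map $\Psi_\epsilon\circ P_\xi\circ\Psi_\epsilon^{-1}$ is a composition of the rescaled maps of Lemmas~\ref{edge} and~\ref{vertex}. By Remark~\ref{compose} it converges to $\pi_\xi$ on $\Pi_\xi$. The cones $\Pi_\xi$ are disjoint and open in $D_S$, so a compact subset of $D_S$ is a finite union of compact subsets of these cones.
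\end{proof}

\begin{remark}
The two sections $\Sigma_\gamma^\pm$ are identified in~\cite{ADP}. Using $\Sigma^-_\gamma$ in place of $\Sigma^+_\gamma$ only adds or removes a global map at the ends of $P_\xi$, so the proof covers either choice. Analyticity served only to obtain~\eqref{order}. The theorem therefore holds for every smooth vector field satisfying~\eqref{R} and~\eqref{order} with smooth functions $H_\sigma$.
\end{remark}

\begin{remark}\label{rate}
The proof also gives a rate. Let
\[
\omega_1(\epsilon):=\epsilon^2,\qquad\omega_2(\epsilon):=\epsilon^2\log(1/\epsilon),\qquad\omega_n(\epsilon):=\epsilon^{2/(n-1)}\quad(n\ge3).
\]
By~\eqref{gn}, $\int_0^cg_n(t/\epsilon^2)\,dt$ has exact order $\omega_n(\epsilon)$ for every $c>0$. In~\eqref{euler} we have $u^i|g_n^{(i)}(u)|=O(g_n(u/2))$, and $u\ge c\min(s,1-s)/\epsilon^2$ on $K$ for some $c>0$. So, by~\eqref{Gbound}, the integrals in~\eqref{small} are $O(\omega_n(\epsilon))$ with $n=\max_\sigma\nu_\sigma$. The arguments of Lemma~\ref{ode} and Remark~\ref{compose} preserve this bound. Hence, for every compact $K\subset D_S$ and every $k$,
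\[
\norm{\Psi_\epsilon\circ P_S\circ\Psi_\epsilon^{-1}-\pi_S}_{k,K}=O(\omega_n(\epsilon)).
\]
\end{remark}

\section{Examples}
\label{examples}

We end with two local models at a vertex. Neither is used in the proof.

\subsection{Example 1}
This example shows what is gained by avoiding hitting times. Consider
\[
\dot x_1=-x_1(1+x_2),\qquad\dot x_2=x_2 .
\]
The orbit of $(1,z)$ reaches the auxiliary section $y_1=\epsilon$ of~\cite{ADP} at the time $\tau$ given by $\tau+z(e^\tau-1)=1/\epsilon$. At $z=e^{-1/\epsilon^2}$, that is at $y_2=1$,
\[
\frac{\partial\tau}{\partial z}=-\frac{e^\tau-1}{1+ze^\tau}\sim-e^{1/\epsilon}.
\]
So in the affine coordinates the derivatives of $\tau$ are not bounded uniformly in $\epsilon$. An argument through auxiliary sections has to weigh this growth against the decay of the derivatives of $\Psi_\epsilon^{-1}$. In~\eqref{peq} all derivatives in $p$ are uniformly bounded on compact sets.

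\subsection{Example 2}
Consider
\[
\dot x_1=-x_1^n,\qquad\dot x_2=x_2,\qquad\dot x_3=-x_1x_3,
\]
which has orders $(n,1,1)$ and character $\chi^v=(1,-1,0)$. Integrating~\eqref{ydot}, we find that the rescaled local map is
\[
(0,p_2,p_3)\longmapsto\Bigl(p_2,\ 0,\ p_3+\int_0^{p_2}g_n(t/\epsilon^2)\,dt\Bigr).
\]
Its distance from $L_{\gamma,\gamma'}(p)=(p_2,0,p_3)$ has exact order $\omega_n(\epsilon)$. For the local maps, the rate in Remark~\ref{rate} is therefore optimal.

\begin{thebibliography}{9}

\bibitem{ADP}
H.~N. Alishah, P.~Duarte and T.~Peixe, \emph{Asymptotic Poincar\'e maps along the edges of polytopes}, Nonlinearity \textbf{33} (2020), 469--510; arXiv:1411.6227. Statement numbers refer to the arXiv version.

\bibitem{ADP2}
H.~N. Alishah, P.~Duarte and T.~Peixe, \emph{Asymptotic dynamics of Hamiltonian polymatrix replicators}, arXiv:2102.12008.

\bibitem{Du}
P.~Duarte, \emph{Hamiltonian systems on polyhedra}, in: Dynamics, Games and Science II, Springer Proc. Math. \textbf{2}, Springer, 2011, 257--274.

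\bibitem{Ha}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HS}
J.~Hofbauer and K.~Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{HoSa}
A.~J. Homburg and B.~Sandstede, \emph{Homoclinic and heteroclinic bifurcations in vector fields}, in: Handbook of Dynamical Systems, vol.~3, Elsevier, 2010, 379--524.

\bibitem{PR}
T.~Peixe and A.~A. Rodrigues, \emph{Stability of heteroclinic cycles: a new approach}, arXiv:2204.00848.

\bibitem{TJ}
P.~D. Taylor and L.~B. Jonker, \emph{Evolutionarily stable strategies and game dynamics}, Math. Biosci. \textbf{40} (1978), 145--156.

\end{thebibliography}

\end{document}
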